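\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[round]{natbib}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}

\title{The Exact Efficiency of Highly Stratified Experiments in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how much precision a highly stratified experiment can deliver when its units cannot be matched closely. Matched pairs and other designs with blocks of fixed size $k$ make unadjusted estimators efficient if covariate differences within blocks vanish. With many covariates they do not, and the variance depends on the joint law of the covariates in a random block. There are three main results. First, we characterize the laws that can be produced by blocking $n$ units. For any covariate distribution, each $j$-variate marginal has density at most $n^{j-1}$ relative to independence, and every exchangeable coupling with densities $o(n^{j-1})$ is attained asymptotically. Under a logarithmic Sobolev inequality, the smallest worst-case variance over any class of Lipschitz outcome models is the value of a convex program, up to an error that vanishes uniformly in the dimension. Second, we solve the design problem for independent covariates and linear outcome models: a design divides a budget of $\log n$ nats among the covariates. With $d$ Gaussian covariates, the share $\rho$ of the efficiency gain that stratification can guarantee solves $(1-\rho)^{k-1}(1+(k-1)\rho)=n^{-2(k-1)/d}$, up to $o(1)$. Finally, for i.i.d.\ covariates and arbitrary outcome models, we derive the limiting distribution of the method of moments estimator under minimum-distance blocking for every limit of $(\log n)/d$. The design is efficient exactly when this limit is at least the entropy of one covariate.
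\end{abstract}

\section{Introduction}

This paper determines how much precision a highly stratified experiment can deliver when its units cannot be matched closely. In such an experiment, $n$ units are grouped by their covariates into blocks of a fixed size $k$, and $\ell$ randomly chosen units in each block are treated. Matched pairs is the case $(\ell,k)=(1,2)$. \citet{blst} show that these designs make the unadjusted, or na\"ive, method of moments estimator attain the semiparametric efficiency bound. Their theorem requires covariate differences within blocks to vanish. With $d$ continuous covariates these differences shrink like $n^{-1/d}$, so the requirement describes poorly an experiment with a thousand units and a dozen covariates. Their simulations show two effects that the theorem cannot express: precision falls when weak covariates are added to the matching, and it falls faster for blocks of four than for pairs. \citet{cyt} proves that some loss is unavoidable once $d$ is of order $\log n$. The size of the loss, and the distribution of the estimator in that regime, have remained unknown.

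There are three main results. First, we characterize what any blocking can do. A blocking affects the variance only through its \emph{block law}, the joint distribution of the covariates in a randomly chosen block. A counting argument shows that the $j$-variate marginals of a block law have density at most $n^{j-1}$ relative to independence. We prove that this is essentially the only constraint. For an arbitrary covariate distribution, every exchangeable coupling that obeys the constraint with $o(n)$ in place of $n$ is asymptotically a block law (Theorem~\ref{thm:law}). If the covariates, which may be dependent, satisfy a logarithmic Sobolev inequality, then the difference between $o(n)$ and $n$ is immaterial for Lipschitz outcome models. The result is an attainable efficiency bound for stratified designs, valid uniformly in the dimension (Theorem~\ref{thm:bound}).

Second, we evaluate the best attainable variance for independent covariates and linear outcome models (Theorem~\ref{thm:budget}). A design has $\log n$ nats to divide among the covariates, and the mismatch in each covariate is a known function of its share. For Gaussian covariates the answer is the positive root of a polynomial of degree $k$. The negative root of the same polynomial gives the optimum over all designs with independent blocks of even size $k$ and treatment probability one half, whether or not assignment within blocks is uniform (Theorem~\ref{thm:split}).

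Finally, we study the standard rule, which minimizes the total squared distance within blocks (Theorem~\ref{thm:clt}). For i.i.d.\ covariates, its block law converges to a product of information-constrained optimal transport couplings. This gives the limiting distribution of the na\"ive estimator for the parameters of \citet{blst}, without smoothness of the outcome model, for every limit $r\in[0,\infty]$ of $(\log n)/d$. Their efficient variance is the endpoint $r=\infty$, and complete randomization is the endpoint $r=0$. Their within-block variance estimator turns out to be consistent for every $r$.

The paper draws on two literatures. The first studies the precision of stratified designs. \citet{brs} and \citet{blst} treat vanishing mismatch, and \citet{kallus} and \citet{bai} give finite-sample optimality properties of pairing. The closest work is \citet[Section~3]{cyt}. For matched pairs on $[0,1]^d$, he bounds the worst-case excess variance below by $(2\pi e)^{-1}n^{-2/d}$ over linear models, and above by a multiple of $d^2n^{-2/d}$ over Lipschitz models. These bounds settle the rate for fixed $d$. When $d$ is proportional to $\log n$, the lower bound is a constant and the upper bound diverges. We find the exact value, for every block size. Designs that are not built from small blocks can balance many more covariates \citep{hssz,cyt}, and our bounds do not apply to them.

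The second literature concerns matching and information. Optimal transport under a density constraint is studied by \citet{km}, and under an information constraint by \citet{sly} and \citet{bwo}. Theorem~\ref{thm:budget} is modeled on the rate-distortion theorem of \citet{shannon}. Random matching in large fixed dimension is studied by \citet{tal}, and the two-sample analogue of the block law by \citet{bdn}. \citet{wh} find related information thresholds for recovering a planted matching. Our problem has neither a planted structure nor a codebook: the sample itself must be partitioned, with each unit used once. We do this by rounding a fractional hypergraph matching, following \citet{rodl} and \citet{kahn}.

Section~\ref{sec:setup} sets up the problem. Section~\ref{sec:general} characterizes block laws and derives the efficiency bound. Section~\ref{sec:many} contains the explicit formulas and the limit theorem, and Section~\ref{sec:recs} draws practical conclusions. All proofs are in the appendix.

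\section{Setup and Motivation}\label{sec:setup}

Let $W_i=(X_i,R_i(1),R_i(0))$, $1\le i\le n$, be i.i.d.\ with law $Q$. The covariates $X_i$ have law $\mu$ on a standard Borel space $\mathcal X$. Unit $i$ receives treatment $A_i\in\{0,1\}$, and its observed response is $R_i=R_i(A_i)$. Write $X^{(n)}=(X_1,\dots,X_n)$, and similarly for other variables. Fix integers $1\le\ell<k$, set $\eta=\ell/k$, and let $n$ be a multiple of $k$.

A \emph{blocking rule} $\Lambda$ is a partition of $\{1,\dots,n\}$ into sets of size $k$, computed measurably from $X^{(n)}$ and independent randomness. We do not assume that units in a block are close.

\begin{assumption}\label{ass:assign}
Given $W^{(n)}$ and $\Lambda$, the treated units in each block form a uniformly random subset of size $\ell$, independently across blocks.
\end{assumption}

This assumption is maintained except in Section~\ref{sec:split}. It covers complete randomization of a fraction $\eta$ within strata whose sizes are arbitrary multiples of $k$, because such strata can be split into blocks at random.

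The parameter $\theta_0\in\Theta\subseteq\mathbf R^{d_\theta}$ solves $E[m(X_i,A_i,R_i,\theta_0)]=0$ for a known function $m$ with values in $\mathbf R^{d_\theta}$. Average, quantile and local average treatment effects are examples. The na\"ive estimator $\hat\theta_n$ solves the sample version of this equation, up to $o_P(n^{-1/2})$. Let $m_a(W_i,\theta)=m(X_i,a,R_i(a),\theta)$, assumed square-integrable at $\theta_0$, and define
\[
h=\eta m_1(\cdot,\theta_0)+(1-\eta)m_0(\cdot,\theta_0),\qquad g=m_1(\cdot,\theta_0)-m_0(\cdot,\theta_0),\qquad \Omega(X_i)=E[g(W_i)\mid X_i].
\]
We call $\Omega$ the \emph{outcome model}. For the average effect on an outcome $Y$, it is $E[Y_i(1)/\eta+Y_i(0)/(1-\eta)\mid X_i]$. Let $M$ be the derivative at $\theta_0$ of $\Psi(\theta)=E[m(X_i,A_i,R_i,\theta)]$. The efficiency bound of \citet{blst} can be written as
\[
\mathbb V_*=M^{-1}\Sigma_*(M^{-1})',\qquad \Sigma_*=\var[h(W_i)]+\eta(1-\eta)E[\var[g(W_i)\mid X_i]].
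\]

Choose a block of $\Lambda$ uniformly at random and list its units in random order. The \emph{block law} $\Gamma_\Lambda$ is the unconditional distribution of their $k$ covariate values. It belongs to $\Pi(\mu)$, the set of exchangeable laws on $\mathcal X^k$ with one-dimensional marginals $\mu$. For $\Gamma\in\Pi(\mu)$ and square-integrable $f$, define the \emph{mismatch}
\[
\Delta(\Gamma,f)=\frac12\int (f(x_1)-f(x_2))(f(x_1)-f(x_2))'\,d\Gamma .
\]
A standard calculation, recorded in Lemma~\ref{lem:var}, gives
\begin{equation}\label{eq:var}
\var\bigg[\frac1{\sqrt n}\sum_{i=1}^n m(X_i,A_i,R_i,\theta_0)\bigg]=\Sigma_*+\eta(1-\eta)\Delta(\Gamma_\Lambda,\Omega).
\end{equation}
For the average treatment effect, the left side is exactly $n\var[\hat\theta_n]$. Perfect blocks have mismatch zero. Complete randomization has block law $\mu^k$ and mismatch $\var[\Omega(X_i)]$. For scalar $\Omega$, the ratio $\Delta(\Gamma_\Lambda,\Omega)/\var[\Omega(X_i)]$ is therefore the share of the efficiency gain that the design loses. To learn what stratification can achieve, we must learn which members of $\Pi(\mu)$ are block laws.

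Below, $\TV$ is total variation distance, $\KL$ is relative entropy, and logarithms are natural. The letter $C$ denotes constants that depend only on $k$ and, where it appears, on $\kappa$.

\section{The Variances Attainable by Highly Stratified Experiments}\label{sec:general}

\subsection{Attainable Block Laws}

For $\Gamma\in\Pi(\mu)$ with $\Gamma\ll\mu^k$, let $\gamma_j$ be the density of its first $j$ components with respect to $\mu^j$. For $N\ge1$, define the convex set
\[
\mathcal C(N)=\{\Gamma\in\Pi(\mu):\ \Gamma\ll\mu^k\text{ and }\gamma_j\le N^{j-1}\text{ for }2\le j\le k\}.
\]

\begin{theorem}\label{thm:law}
Let $\mu$ be any probability measure on $\mathcal X$.
\begin{enumerate}[\rm(a)]
\item Every blocking rule satisfies $\Gamma_\Lambda\in\mathcal C(n)$.
\item For every $\Gamma\in\Pi(\mu)$ with $\Gamma\ll\mu^k$ and every $\epsilon\in(0,1]$, there is a blocking rule such that
\[
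\TV(\Gamma_\Lambda,\Gamma)\le C\Big(\epsilon^{1/(k+1)}+\max_{2\le j\le k}\Gamma\{\gamma_j>(\epsilon n)^{j-1}\}\Big).
\]
\end{enumerate}
\end{theorem}

The two parts nearly meet. By part (a) and Markov's inequality, every blocking rule has
\[
\TV(\Gamma_\Lambda,\Gamma)\ge\max_{2\le j\le k}\Gamma\{\gamma_j>(n/\epsilon)^{j-1}\}-\epsilon .
\]
Attainability is thus decided by comparing $(\log\gamma_j)/(j-1)$ with $\log n$, outside a window whose width depends on neither $n$ nor $\mu$.

The construction in part (b) gives each set $S$ of $k$ units the weight $\gamma_k(X_S)/\binom{n-1}{k-1}$, where $X_S=(X_i:i\in S)$. Because $\Gamma$ has marginals $\mu$, the sets containing a given unit have expected total weight one. The density bounds make this total concentrate, and they make the total weight on a given pair of units small. Weights with these properties can be rounded to a random partition in which $S$ is a block with probability close to its weight.

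\begin{remark}\label{rem:gap}
The window cannot be removed without an assumption on $\mu$. If $\mu$ is uniform on $n$ points, then the law of $k$ identical draws lies in $\mathcal C(n)$. However, a unit shares its covariate value with no other unit with probability at least $1/e$. Every block law is therefore at distance at least $1/e$ from this law.
\end{remark}

\subsection{Efficiency Bound}

Let $\mathcal F$ be a class of scalar outcome models with $E[(f(X_i)-E[f(X_i)])^4]\le\kappa$ for all $f\in\mathcal F$. Define
\[
\mathbb M_n(\mathcal F)=\inf_\Lambda\sup_{f\in\mathcal F}\Delta(\Gamma_\Lambda,f),\qquad
\mathbb B_N(\mathcal F)=\inf_{\Gamma\in\mathcal C(N)}\sup_{f\in\mathcal F}\Delta(\Gamma,f).
\]
By \eqref{eq:var}, $\eta(1-\eta)\mathbb M_n(\mathcal F)$ is the smallest worst-case excess variance of a highly stratified design. The quantity $\mathbb B_N(\mathcal F)$ is the value of a convex program that involves a single block. The following assumption excludes the behavior in Remark~\ref{rem:gap}.

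\begin{assumption}\label{ass:smooth}
For each $t\in(0,1]$ there is a Markov kernel $K_t$ on $\mathcal X$, reversible with respect to $\mu$, such that
\begin{enumerate}[(a)]
\item $\|K_tu\|_{L^2(\mu)}\le\|u\|_{L^p(\mu)}$ for all $u\ge0$, where $p=1+e^{-2t}$;
\item $E[(f(X)-f(\tilde X))^2]\le\kappa t$ for all $f\in\mathcal F$, where $X\sim\mu$ and $\tilde X\sim K_t(X,\cdot)$.
\end{enumerate}
\end{assumption}

\begin{example}[Logarithmic Sobolev inequality]
Let $\mu$ be uniform on $[0,1]^d$, or have a smooth density $e^{-V}$ on $\mathbf R^d$ with $\nabla^2V\succeq cI$ for some $c>0$. We may also reweight either law by a function bounded above and away from zero. Such a law satisfies a logarithmic Sobolev inequality whose constant $c_0$ depends only on $c$ and these bounds \citep[Chapter~5]{bgl}. Let $K_t$ be the associated reversible diffusion at time $c_0t$, and let $\mathcal F$ be any class of $1$-Lipschitz functions. Part (a) is Gross's hypercontractivity theorem. Part (b) holds because $E[(f(X)-f(\tilde X))^2]\le2c_0t\int\|\nabla f\|^2d\mu$. The fourth moment bound follows from Gaussian concentration. None of these constants involves $d$.
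\end{example}

\begin{theorem}\label{thm:bound}
\begin{enumerate}[\rm(a)]
\item For every $\mu$ and every $\epsilon\in[1/n,1]$,
\[
\mathbb B_n(\mathcal F)\le\mathbb M_n(\mathcal F)\le\mathbb B_{\epsilon n}(\mathcal F)+C\epsilon^{1/(2k+2)}.
\]
\item Suppose Assumption~\ref{ass:smooth} holds and $n\ge3$. Let $\delta_n=(\log\log n/\log n)^{1/2}$. For every $\Gamma\in\mathcal C(n)$ there is a blocking rule with $\sup_{f\in\mathcal F}|\Delta(\Gamma_\Lambda,f)-\Delta(\Gamma,f)|\le C\delta_n$. In particular,
\[
\mathbb B_n(\mathcal F)\le\mathbb M_n(\mathcal F)\le\mathbb B_n(\mathcal F)+C\delta_n .
\]
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:law}(a), part (b) describes every attainable variance as a function of the outcome model. It therefore applies to average-case criteria as well as to the worst case. For matched pairs the description is especially short. Up to $O(\delta_n)$, the attainable mismatches are the forms $f\mapsto\langle f,(I-T)f\rangle_{L^2(\mu)}$, where $T$ is a $\mu$-reversible Markov kernel with transition density at most $n$.

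\section{The Asymptotic Variance with Many Covariates}\label{sec:many}

\subsection{The Best Variance for Independent Covariates}

Let $\nu$ be a law on $\mathbf R$ with mean zero, variance one and fourth moment at most $\kappa$. For $G\in\Pi(\nu)$, write $\Delta(G)=\frac12\int(x_1-x_2)^2dG$, and define
\begin{equation}\label{eq:D}
D_\nu(r)=\min\{\Delta(G):\ G\in\Pi(\nu),\ \KL(G\|\nu^k)\le(k-1)r\},\qquad r\in[0,\infty].
\end{equation}
Lemma~\ref{lem:one} shows that the minimizer $G_r$ exists and is unique. The function $D_\nu$ is convex and decreases from $D_\nu(0)=1$ to zero. Let $e_s$ be the $s$th unit vector.

\begin{theorem}\label{thm:budget}
Let $\mu=\nu_1\otimes\dots\otimes\nu_d$, where each $\nu_s$ is as above and $d$ is arbitrary. Call $(r_1,\dots,r_d)\in[0,\infty)^d$ an allocation if $\sum_sr_s\le\log n$.
\begin{enumerate}[\rm(a)]
\item For every blocking rule there is an allocation such that $\Delta(\Gamma_\Lambda,e_s'x)\ge D_{\nu_s}(r_s)$ for all $s$.
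\item For every allocation there is a blocking rule such that, for all $\beta\in\mathbf R^d$,
\[
\Delta(\Gamma_\Lambda,\beta'x)\le\sum_{s=1}^d\beta_s^2D_{\nu_s}(r_s)+C\|\beta\|^2(\log n)^{-1/5}.
\]
\end{enumerate}
In particular, if $\nu_s=\nu$ for all $s$, then
\begin{equation}\label{eq:linear}
0\le\inf_\Lambda\sup_{\|\beta\|=1}\Delta(\Gamma_\Lambda,\beta'x)-D_\nu\Big(\frac{\log n}d\Big)\le C(\log n)^{-1/5}.
\end{equation}
\end{theorem}

\begin{example}[Gaussian covariates]\label{ex:gauss}
Let $\nu=N(0,1)$, and let $\Xi_\rho$ be the $k\times k$ matrix with unit diagonal and all other entries $\rho$. If a law $G$ on $\mathbf R^k$ has nonsingular second moment matrix $\Xi_\rho$, then
\begin{equation}\label{eq:maxent}
\KL(G\|\nu^k)=\KL(G\|N(0,\Xi_\rho))-\tfrac12\log\det\Xi_\rho .
\end{equation}
For $0<r<\infty$, the equation
\begin{equation}\label{eq:poly}
\det\Xi_\rho=(1-\rho)^{k-1}(1+(k-1)\rho)=e^{-2(k-1)r}
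\end{equation}
has one root $\rho_+\in(0,1)$ and one root $\rho_-\in(-1/(k-1),0)$. Hence $G_r=N(0,\Xi_{\rho_+})$ and $D_\nu(r)=1-\rho_+$. By \eqref{eq:linear}, the best matched pairs design guarantees the share
\[
\sqrt{1-n^{-2/d}}+o(1)
\]
of the efficiency gain, uniformly in $d$. As $r\to0$ we have $\rho_+\sim2\sqrt{r/k}$, so pairs then keep $\sqrt2$ times the gain kept by blocks of four.
\end{example}

\begin{remark}\label{rem:weights}
Suppose $\beta$ has a prior with second moment matrix $\mathrm{diag}(w_1,\dots,w_d)$, where $\sum_sw_s=1$. Expected mismatch is minimized by the blocks with the least total weighted distance $\sum_sw_s(X_{i,s}-X_{j,s})^2$. This rule needs no knowledge of $\mu$. By Theorem~\ref{thm:budget}, its value is within $C(\log n)^{-1/5}$ of the infimum of $\sum_sw_sD_{\nu_s}(r_s)$ over allocations. For Gaussian pairs, the optimal allocation has within-pair correlations $\rho_s$ with $\rho_s/(1-\rho_s^2)$ proportional to $w_s$. Correlated Gaussian covariates and general priors reduce to this case by a linear change of variables.
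\end{remark}

\subsection{Minimum-Distance Blocking and Variance Estimation}

We now allow an arbitrary outcome model. Fix $Q$, and suppose that $X_i=(X_{i,1},X_{i,2},\dots)$ is an infinite sequence of i.i.d.\ draws from $\nu$. The \emph{minimum-distance rule} on $d$ covariates minimizes
\[
\sum_{\lambda\in\Lambda}\ \sum_{i,j\in\lambda}\ \sum_{s\le d}(X_{i,s}-X_{j,s})^2,
\]
with ties broken uniformly at random. We use the regularity conditions of \citet[Assumption~3.3]{blst}, without their Lipschitz condition.

\begin{assumption}\label{ass:moment}
\begin{enumerate}[(a)]
\item For every $\epsilon>0$, $\inf_{\|\theta-\theta_0\|>\epsilon}\|\Psi(\theta)\|>0$. The derivative $M$ exists and is nonsingular.
\item For $a\in\{0,1\}$, $\sup_\theta E\|m_a(W_i,\theta)\|<\infty$, and $E\|m_a(W_i,\theta)-m_a(W_i,\theta_0)\|^2\to0$ as $\theta\to\theta_0$.
\item Each component of $\{m_a(\cdot,\theta):\theta\in\Theta\}$ is a pointwise measurable $Q$-Donsker class.
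\end{enumerate}
\end{assumption}

Suppose for the moment that $2\le\ell\le k-2$, and let $\hat m_i=m(X_i,A_i,R_i,\hat\theta_n)$. Let $\hat\varsigma(a,b)$ be the average of $\hat m_i\hat m_j'$ over ordered pairs of distinct units in a common block with $(A_i,A_j)=(a,b)$. Define
\[
\hat\Sigma_n=\frac1n\sum_{i=1}^n\hat m_i\hat m_i'-\eta(1-\eta)\big(\hat\varsigma(1,1)+\hat\varsigma(0,0)-\hat\varsigma(1,0)-\hat\varsigma(0,1)\big).
\]
When the sample moment equation holds exactly, this is the symmetrized within-block estimator of \citet{blst}. Let $H(\nu)$ be the Shannon entropy of $\nu$, with $H(\nu)=\infty$ if $\nu$ is not discrete. Let $G_r^\infty$ be the member of $\Pi(\nu^\infty)$ that couples each covariate according to $G_r$, independently across covariates.

\begin{theorem}\label{thm:clt}
Suppose Assumption~\ref{ass:moment} holds. Form blocks by the minimum-distance rule on $d_n$ covariates, where $d_n\to\infty$ and $(\log n)/d_n\to r\in[0,\infty]$.
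\begin{enumerate}[\rm(a)]
\item $\sqrt n(\hat\theta_n-\theta_0)\xrightarrow{d}N(0,\mathbb V_r)$, where
\[
\mathbb V_r=\mathbb V_*+\eta(1-\eta)M^{-1}\Delta(G_r^\infty,\Omega)(M^{-1})'.
\]
\item If $\Omega(X_i)$ is not almost surely constant, then $\mathbb V_r=\mathbb V_*$ if and only if $r\ge H(\nu)$.
\item If $2\le\ell\le k-2$ and $\widehat M_n\xrightarrow{P}M$, then $\widehat M_n^{-1}\hat\Sigma_n(\widehat M_n^{-1})'\xrightarrow{P}\mathbb V_r$.
\end{enumerate}
\end{theorem}

The threshold in part (b) is the same for every nonconstant outcome model. For continuous covariates it is $d=o(\log n)$. For fair binary covariates it is $d\le(1+o(1))\log_2n$.

\begin{example}
Continuing Example~\ref{ex:gauss}, let $\Omega_j$ be the component of degree $j$ in the Hermite expansion of $\Omega$. Mehler's formula gives
\[
\Delta(G_r^\infty,\Omega)=\sum_{j\ge1}(1-\rho_+^j)\var[\Omega_j(X_i)].
\]
The design removes the share $\rho_+$ of linear variation, the share $\rho_+^2$ of quadratic variation, and so on. Protection against nonlinearity is lost first.
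\end{example}

\subsection{The Cost of Uniform Assignment within Blocks}\label{sec:split}

Theorem~\ref{thm:law} concerns only the blocks, so it also applies when Assumption~\ref{ass:assign} is dropped. Let $k$ be even and $\eta=1/2$. A \emph{block design} consists of a blocking rule and assignments that, given $(X^{(n)},\Lambda)$, are independent of the potential responses, are independent across blocks, and treat each unit with probability $1/2$. Put $Z_i=2A_i-1$. Then \eqref{eq:var} holds for scalar $\Omega$ with $E[(n^{-1/2}\sum_iZ_i\Omega(X_i))^2]$ in place of the mismatch.

\begin{theorem}\label{thm:split}
Suppose $X_i\sim N(0,I_d)$ and $(\log n)/d\to r\in(0,\infty)$. With $\rho_-$ the negative root of \eqref{eq:poly},
\[
\inf_{\text{\rm block designs}}\ \sup_{\|\beta\|=1}E\bigg[\Big(\frac1{\sqrt n}\sum_{i=1}^nZ_i\beta'X_i\Big)^2\bigg]\to1+(k-1)\rho_-.
\]
\end{theorem}

The optimum is attained by forming blocks whose two halves have similar covariate sums, and tossing one coin per block to decide which half is treated. \citet{kallus} studies the analogous device for the whole sample. For $k=2$ we have $\rho_-=-\rho_+$, so matched pairs is optimal among all block designs of that size. For larger $k$ the improvement is substantial.

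\section{Recommendations for Empirical Practice}\label{sec:recs}

Table~\ref{tab} evaluates the limiting formulas for Gaussian covariates. Our error bounds decay only logarithmically, so its entries are a guide and not finite-sample values. The first two rows are, however, finite-sample lower bounds by \eqref{eq:linear}.

\begin{table}[ht]
\centering
\caption{Share of the efficiency gain lost for linear outcome models, from \eqref{eq:poly} with $r=(\log 1000)/d$}\label{tab}
\begin{tabular}{lcccc}
\toprule
 & $d=8$ & $d=16$ & $d=32$ & $d=64$\\
\midrule
Matched pairs & 0.09 & 0.24 & 0.41 & 0.56\\
Blocks of four, uniform assignment & 0.12 & 0.29 & 0.47 & 0.63\\
Blocks of four, chosen halves & 0.00 & 0.03 & 0.13 & 0.27\\
\bottomrule
\end{tabular}
\end{table}

Stratification deteriorates gradually, and much of its gain survives well beyond $d=\log n$. Remark~\ref{rem:weights} suggests giving weak covariates small weights rather than equal weights or none. Blocks of four lose little relative to pairs, and they permit consistent standard errors in the setting of Theorem~\ref{thm:clt}. We do not prove a corresponding result for pairs. When the predicted loss is large, a better matching algorithm cannot remove it. The researcher must then change the assignment within blocks, use a design such as that of \citet{hssz}, or adjust for covariates afterward.

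\appendix
\section{Proofs of Main Results}

The lemmas cited below are stated and proved in Appendix~\ref{app:aux}.

\subsection{Proof of Theorem~\ref{thm:law}}

\emph{Part (a).} The first $j$ units of a random ordered block are uniformly distributed over the ordered $j$-tuples of distinct units that share a block. There are at least $n$ such tuples. Hence, for measurable $\phi\ge0$,
\[
\int\phi(x_1,\dots,x_j)\,d\Gamma_\Lambda\le\frac1nE\sum_{i_1,\dots,i_j\text{ distinct}}\phi(X_{i_1},\dots,X_{i_j})\le n^{j-1}\int\phi\,d\mu^j .
\]

\emph{Part (b), Step 1: truncation.} Take a symmetric version of $\gamma_k$, and obtain $\gamma_j$ from it by integration. Let $\tilde\gamma(x)=\gamma_k(x)$ if $\gamma_{|J|}(x_J)\le(\epsilon n)^{|J|-1}$ for every $J\subseteq\{1,\dots,k\}$ with $|J|\ge2$, and let $\tilde\gamma(x)=0$ otherwise. Then $\tilde\gamma$ is symmetric and
\[
\delta:=1-\int\tilde\gamma\,d\mu^k\le2^k\max_{2\le j\le k}\Gamma\{\gamma_j>(\epsilon n)^{j-1}\}.
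\]
Its marginals satisfy $\tilde\gamma_j\le(\epsilon n)^{j-1}$ almost everywhere for $1\le j\le k$. Consequently $\int\tilde\gamma_j^2d\mu^j\le(\epsilon n)^{j-1}$.

\emph{Step 2: a fractional partition.} For each set $S$ of $k$ units, let $v_S=\tilde\gamma(X_S)/\binom{n-1}{k-1}$. Put $q_i=\sum_{S\ni i}v_S$ and $q_{ij}=\sum_{S\ni i,j}v_S$. If $|S\cap S'|=j$, then $E[\tilde\gamma(X_S)\tilde\gamma(X_{S'})]=\int\tilde\gamma_j^2d\mu^j$. Since $\binom{n-1}{k-1}\ge(n/k)^{k-1}$,
\begin{equation}\label{eq:overlap}
\sum_{\substack{S,S'\ni i\\|S\cap S'|\ge2}}E[v_Sv_{S'}]
\le\binom{n-1}{k-1}^{-1}\sum_{j=2}^k\binom{k-1}{j-1}n^{k-j}(\epsilon n)^{j-1}\le C\epsilon .
\end{equation}
We have $E[q_i\mid X_i]=\tilde\gamma_1(X_i)\le1$. If $S\cap S'=\{i\}$, then $v_S$ and $v_{S'}$ are independent given $X_i$. Thus \eqref{eq:overlap} bounds $E[\var[q_i\mid X_i]]$, and $E(q_i-1)_+\le C\sqrt\epsilon$. It also gives $\sum_{j\ne i}E[q_{ij}^2]\le C\epsilon$.

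Set $\alpha=\epsilon^{k/(k+1)}$ and
\[
y_S=\frac{v_S\,I\{q_{ij}\le\alpha\text{ for all distinct }i,j\in S\}}{\max\{1,\max_{i\in S}q_i\}}.
\]
These weights satisfy the hypotheses of Lemma~\ref{lem:round}, and
\[
E\sum_S(v_S-y_S)\le\sum_iE(q_i-1)_++\sum_{i<j}E[q_{ij}I\{q_{ij}>\alpha\}]\le Cn(\sqrt\epsilon+\epsilon/\alpha)\le Cn\epsilon^{1/(k+1)}.
\]

\emph{Step 3: rounding.} Given $X^{(n)}$, draw the family $\mathcal M$ of Lemma~\ref{lem:round}. Complete it to a partition $\Lambda$ by grouping the remaining units in the order of their indices. For any symmetric measurable $B\subseteq\mathcal X^k$,
\begin{align*}
\Gamma_\Lambda(B)&\ge\frac knE\sum_SP\{S\in\mathcal M\mid X^{(n)}\}I\{X_S\in B\}
\ge\frac knE\sum_Sv_SI\{X_S\in B\}-C\epsilon^{1/(k+1)}\\
&=\int_B\tilde\gamma\,d\mu^k-C\epsilon^{1/(k+1)}\ \ge\ \Gamma(B)-\delta-C\epsilon^{1/(k+1)}.
\end{align*}
Both laws are exchangeable, so their total variation distance is attained on a symmetric set. \qed

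\subsection{Proof of Theorem~\ref{thm:bound}}

Part (a) follows from Theorem~\ref{thm:law} and Lemma~\ref{lem:cont}(a).

For part (b), set $t=8(k+1)\delta_n^2$. We may assume $t\le1$, since otherwise the bound is trivial for large $C$. Given $\Gamma\in\mathcal C(n)$, apply $K_t$ independently to its $k$ components and call the result $\Gamma^t\in\Pi(\mu)$. By reversibility, its marginal densities are $\gamma_j^t=K_t^{\otimes j}\gamma_j$. Since $p=1+e^{-2t}\le2$, Minkowski's integral inequality extends Assumption~\ref{ass:smooth}(a) to $K_t^{\otimes j}$. Therefore
\[
\int(\gamma_j^t)^2d\mu^j\le\Big(\int\gamma_j^p\,d\mu^j\Big)^{2/p}\le n^{2(j-1)(p-1)/p}=n^{(j-1)(1-\tanh t)}.
\]
Let $\epsilon=n^{-(\tanh t)/2}$. Markov's inequality gives $\Gamma^t\{\gamma_j^t>(\epsilon n)^{j-1}\}\le\epsilon^{j-1}$. As $\tanh t\ge t/2$, we have $\epsilon\le(\log n)^{-2(k+1)}$. Theorem~\ref{thm:law}(b) now yields a rule with $\TV(\Gamma_\Lambda,\Gamma^t)\le C(\log n)^{-2}$. By both parts of Lemma~\ref{lem:cont},
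\[
\sup_{f\in\mathcal F}|\Delta(\Gamma_\Lambda,f)-\Delta(\Gamma,f)|\le C/\log n+C\sqrt t\le C\delta_n .
\]
Taking the infimum over $\Gamma\in\mathcal C(n)$ gives the last assertion. \qed

\subsection{Proof of Theorem~\ref{thm:budget}}

We repeatedly use the chain rule in the following form. If a law $\Phi$ on a finite product space has marginals $\Phi_s$, then
\begin{equation}\label{eq:chain}
\KL(\Phi\|\otimes_s\pi_s)=\KL(\Phi\|\otimes_s\Phi_s)+\sum_s\KL(\Phi_s\|\pi_s)\ge\sum_s\KL(\Phi_s\|\pi_s).
\end{equation}

\emph{Part (a).} Let $G^s\in\Pi(\nu_s)$ be the law of the $s$th covariate across a random block, and put $r_s=\KL(G^s\|\nu_s^k)/(k-1)$. Theorem~\ref{thm:law}(a) gives $\KL(\Gamma_\Lambda\|\mu^k)\le(k-1)\log n$. By \eqref{eq:chain}, $(r_s)$ is an allocation, and $\Delta(G^s)\ge D_{\nu_s}(r_s)$ by definition.

\emph{Part (b).} Let $L=\log n$, which we may assume is at least $3$, and let $\tau=L^{-1/4}$. For each $s$, start from the minimizer in \eqref{eq:D} for $(\nu_s,r_s)$. Apply Lemma~\ref{lem:quant} with $N=\lceil L\rceil$, and mix the result with $\nu_s^k$, giving the latter weight $\tau$. By convexity of relative entropy, this produces $G^s\in\Pi(\nu_s)$ with
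\[
G^s\le N^k\nu_s^k,\qquad\KL(G^s\|\nu_s^k)\le(1-\tau)(k-1)r_s,\qquad\Delta(G^s)\le D_{\nu_s}(r_s)+CL^{-1/4}.
\]
Let $\Gamma=\otimes_sG^s$. Then $\Delta(\Gamma,\beta'x)=\sum_s\beta_s^2\Delta(G^s)$.

Let $\gamma_{j,s}$ be the $j$-variate marginal density of $G^s$. Under $\Gamma$, $\log\gamma_j=\sum_s\log\gamma_{j,s}$ is a sum of independent terms. By Lemma~\ref{lem:tc}, its mean is at most $(1-\tau)(j-1)L$. To bound its variance, use
\[
u\log^2u\le C(1+\log_+u)(u\log u-u+1),\qquad u\ge0 .
\]
This holds because the ratio of the two sides is continuous for $u\ne1$ and has finite limits at $0$, $1$ and $\infty$. Since $\gamma_{j,s}\le N^k$,
\[
\var_\Gamma[\log\gamma_j]\le\sum_s\int\gamma_{j,s}\log^2\gamma_{j,s}\,d\nu_s^j\le C\log L\sum_s\int\gamma_{j,s}\log\gamma_{j,s}\,d\nu_s^j\le CL\log L .
\]
With $\epsilon=n^{-\tau/2}$, Chebyshev's inequality gives $\Gamma\{\gamma_j>(\epsilon n)^{j-1}\}\le CL^{-1/2}\log L$. Theorem~\ref{thm:law}(b) yields a rule with $\TV(\Gamma_\Lambda,\Gamma)\le CL^{-1/2}\log L\le CL^{-2/5}$. Since $E[(\beta'X_i)^4]\le(3+\kappa)\|\beta\|^4$, Lemma~\ref{lem:cont}(a) proves part (b).

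For \eqref{eq:linear}, note that every allocation has some $r_s\le L/d$, and apply part (b) with all $r_s=L/d$. \qed

\subsection{Proof of Theorem~\ref{thm:clt}}

For a function $u$ of $W_i$, define the realized mismatch
\begin{equation}\label{eq:hat}
\hat\Delta_n(u)=\frac1{2n(k-1)}\sum_{\lambda\in\Lambda}\ \sum_{i,j\in\lambda}(u(W_i)-u(W_j))(u(W_i)-u(W_j))'.
\end{equation}
Steps 1--3 show that, for every $u\in L^2(Q)$,
\begin{equation}\label{eq:lln}
\hat\Delta_n(u)\xrightarrow{P}\Delta(G_r^\infty,E[u\mid X])+E[\var[u\mid X]].
\end{equation}
By polarization it suffices to consider scalar $u$.

\emph{Step 1: one covariate.} The rule is invariant under permutations of the first $d=d_n$ covariates. Each of them therefore has the same law $G^{(n)}\in\Pi(\nu)$ across a random block. The rule minimizes the realized distance, so it also minimizes the expected distance over all blocking rules. By \eqref{eq:linear} and Lemma~\ref{lem:one}(a),
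\begin{equation}\label{eq:limsup}
\limsup_n\Delta(G^{(n)})\le D_\nu(r).
\end{equation}

\emph{Step 2: finitely many covariates.} Let $f$ be a bounded continuous function of the first $p$ covariates. We claim that $\hat\Delta_n(f)\xrightarrow{P}\Delta(G_r^\infty,f)$.

If $r\ge H(\nu)$, then $D_\nu(r)=0$. By \eqref{eq:limsup}, the within-block differences in these $p$ covariates tend to zero in probability. Their marginal laws are fixed, so $E[\hat\Delta_n(f)]\to0=\Delta(G_r^\infty,f)$.

Suppose $r<H(\nu)$. Draw two distinct blocks at random and order each at random. The resulting $2k$-tuple of units is uniform over at least $n(n-k)$ tuples, out of at most $n(n-k)n^{2k-2}$ tuples of distinct units. As in Theorem~\ref{thm:law}(a), the law of its covariates has density at most $n^{2k-2}$ with respect to $\mu^{2k}$. Let $\Phi_n$ be its marginal on the first $p$ covariates. Applying \eqref{eq:chain} to $\lfloor d/p\rfloor$ disjoint groups of $p$ covariates, and using permutation invariance,
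\[
\KL(\Phi_n\|\nu^{2kp})\le\frac{2(k-1)\log n}{\lfloor d/p\rfloor}\to2p(k-1)r .
\]
The sequence $\Phi_n$ is tight because its one-dimensional marginals are fixed. By lower semicontinuity, any weak limit point $\Phi$ has $\KL(\Phi\|\nu^{2kp})\le2p(k-1)r$.

The law $\Phi$ has $2p$ marginals on $\mathbf R^k$, one for each block and covariate, and they all equal some $G\in\Pi(\nu)$. By \eqref{eq:chain}, $\KL(G\|\nu^k)\le(k-1)r$. By \eqref{eq:limsup}, $\Delta(G)\le D_\nu(r)$. Lemma~\ref{lem:one}(b) therefore gives $G=G_r$ and $\KL(G\|\nu^k)=(k-1)r$. The equality in \eqref{eq:chain} now forces $\KL(\Phi\|G_r^{\otimes2p})=0$. Thus $\Phi_n$ converges weakly to $G_r^{\otimes2p}$.

The variable $\hat\Delta_n(f)$ is an average over blocks of a bounded continuous function. Its mean therefore tends to $\Delta(G_r^\infty,f)$. Its variance tends to zero because two random blocks are asymptotically independent. This proves the claim.

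\emph{Step 3: general functions.} Let $u=f+e$, with $f$ as in Step 2, $e$ bounded and $E[e\mid X]=0$. Given $(X^{(n)},\Lambda)$, the variable $\hat\Delta_n(u)$ is an average of $n/k$ independent bounded terms. Its conditional mean is $\hat\Delta_n(f)+n^{-1}\sum_i\var[e(W_i)\mid X_i]$, so \eqref{eq:lln} holds for $u$. Such functions are dense in $L^2(Q)$. The square roots of both sides of \eqref{eq:lln} are seminorms in $u$, and both $E[\hat\Delta_n(u)]$ and the right side are at most $2E[u^2]$. Hence \eqref{eq:lln} extends to all of $L^2(Q)$.

\emph{Step 4: part (a).} Fix a vector $c$ and write
\[
\frac1{\sqrt n}\sum_ic'm(X_i,A_i,R_i,\theta_0)=\frac1{\sqrt n}\sum_ic'h(W_i)+\frac1{\sqrt n}\sum_i(A_i-\eta)c'g(W_i)=:S_{1n}+S_{2n}.
\]
The first term is a function of $W^{(n)}$ and converges in law to $N(0,\var[c'h])$. Given $(W^{(n)},\Lambda)$, the second is a sum of independent centered terms, one per block. Each is bounded by $kn^{-1/2}\max_i|c'g(W_i)|=o_P(1)$. By Lemma~\ref{lem:var} and \eqref{eq:lln}, the conditional variance of $S_{2n}$ converges in probability to
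\[
\sigma^2=\eta(1-\eta)\,c'\big(\Delta(G_r^\infty,\Omega)+E[\var[g\mid X]]\big)c .
\]
By Lindeberg's theorem, the conditional characteristic function of $S_{2n}$ converges in probability to that of $N(0,\sigma^2)$. Hence $S_{1n}+S_{2n}\xrightarrow{d}N(0,\var[c'h]+\sigma^2)$. Lemma~\ref{lem:lin} completes the proof of part (a).

\emph{Step 5: part (b).} If $r\ge H(\nu)$, the $k$ components of $G_r$ coincide, so the mismatch is zero. Suppose $r<H(\nu)$ and $\Delta(G_r^\infty,f)=0$ for some scalar $f\in L^2(\nu^\infty)$. We show that $f$ is constant.

Let $Tu(x)=E_{G_r}[u(x_2)\mid x_1=x]$, a self-adjoint contraction on $L^2(\nu)$. If $Tu=\pm u$, then $u(x_1)=\pm u(x_2)$ almost surely under $G_r$. By Lemma~\ref{lem:one}(b) the same is true under $\nu^2$, so $u$ is constant. Thus $T^2$ fixes only constants.

Let $T_s$ apply $T$ to the $s$th covariate. Zero mismatch means that $f$ is fixed by the product of all the $T_s$. These are commuting contractions, so $\|T_sf\|=\|f\|$, and hence $T_s^2f=f$, for every $s$. Up to null sets, $f$ therefore does not depend on any finite set of covariates. Kolmogorov's zero-one law shows that $f$ is constant.

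\emph{Step 6: part (c).} First replace $\hat\theta_n$ by $\theta_0$ in $\hat\Sigma_n$. Given $(W^{(n)},\Lambda)$, the result is an average of independent block terms, with conditional mean
\[
\frac1n\sum_ih(W_i)h(W_i)'+\eta(1-\eta)\hat\Delta_n(g)\xrightarrow{P}\Sigma_*+\eta(1-\eta)\Delta(G_r^\infty,\Omega).
\]
Let $b_i=\|m_1(W_i,\theta_0)\|^2+\|m_0(W_i,\theta_0)\|^2$. The conditional variance of each entry is at most $Cn^{-2}\sum_ib_i^2$, which is $o_P(1)$ because $E[b_i]<\infty$.

By the Cauchy--Schwarz inequality, it remains to show that $n^{-1}\sum_i\|m_a(W_i,\hat\theta_n)-m_a(W_i,\theta_0)\|^2=o_P(1)$. The squares of a Donsker class with bounded means obey a uniform weak law of large numbers \citep[Lemma~2.10.14]{vw}. The claim thus follows from the consistency of $\hat\theta_n$ and Assumption~\ref{ass:moment}(b). \qed

\subsection{Proof of Theorem~\ref{thm:split}}

\emph{Lower bound.} Let $(Y_1,\dots,Y_k)$ be the vectors $Z_iX_i$ in a random ordered block. For each $s$, their $s$th coordinates are exchangeable with unit second moments, so they have second moment matrix $\Xi_{\rho_s}$ for some $\rho_s$. Let $\bar\rho=d^{-1}\sum_s\rho_s$. The block sums are conditionally independent and centered, so
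\[
\frac1d\sum_{s=1}^dE\bigg[\Big(\frac1{\sqrt n}\sum_iZ_iX_{i,s}\Big)^2\bigg]=\frac{E\|Y_1+\dots+Y_k\|^2}{kd}=1+(k-1)\bar\rho .
\]
The supremum over $\beta$ is at least this average. Sum over the $2^k$ sign vectors, and use Theorem~\ref{thm:law}(a) and the symmetry of $\mu$. This shows that the law of $(Y_1,\dots,Y_k)$ has density at most $2^kn^{k-1}$ with respect to $\mu^k$. By \eqref{eq:chain}, \eqref{eq:maxent} and the concavity of $\log\det$,
\[
-\frac d2\log\det\Xi_{\bar\rho}\le k\log2+(k-1)\log n .
\]
The determinant is increasing on $[-1/(k-1),0]$. Hence $\bar\rho\ge\rho_--o(1)$, uniformly over block designs.

\emph{Upper bound.} Fix $\rho\in(\rho_-,0)$. For $z\in\{-1,1\}^k$ with $\sum_iz_i=0$, let $\Gamma_z$ couple each covariate independently according to $N(0,\mathrm{diag}(z)\,\Xi_\rho\,\mathrm{diag}(z))$. Let $\Gamma\in\Pi(\mu)$ be the average of the $\Gamma_z$. Denote their marginal densities by $\gamma_{z,j}$ and $\gamma_j$.

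Under $\Gamma_z$, $\log\gamma_{z,j}$ is a sum of $d$ i.i.d.\ terms. Sign changes preserve relative entropy, so Lemma~\ref{lem:tc} shows that each term has mean less than $(j-1)r$. Markov's inequality also gives $\Gamma_z\{\gamma_j>n^\delta\gamma_{z,j}\}\le n^{-\delta}$. For small enough $\delta>0$, the law of large numbers therefore yields $\Gamma\{\gamma_j>n^{(1-\delta)(j-1)}\}\to0$. Theorem~\ref{thm:law}(b), with $\epsilon=n^{-\delta}$, gives rules with $\TV(\Gamma_\Lambda,\Gamma)\to0$.

Let $\phi(x)=\min_z\|\sum_iz_ix_i\|^2/(kd)$, with the minimum over balanced $z$. Then $\int\phi\,d\Gamma\le1+(k-1)\rho$. Since $\phi(x)\le\sum_i\|x_i\|^2/d$, its second moment is bounded uniformly over $\Pi(\mu)$ and $d$. Thus $\int\phi\,d\Gamma_\Lambda\le1+(k-1)\rho+o(1)$.

Now choose the partition that minimizes $\sum_\lambda\phi(X_\lambda)$ and a minimizing $z$ in each block, breaking ties at random. Multiply each $z$ by an independent fair sign. This is a block design, and the matrix $n^{-1}E[(\sum_iZ_iX_i)(\sum_iZ_iX_i)']$ has trace at most $d(1+(k-1)\rho+o(1))$. The design and $\mu$ are invariant under orthogonal maps, so this matrix is a multiple of the identity. Let $\rho\downarrow\rho_-$. \qed

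\subsection{Auxiliary Lemmas}\label{app:aux}

The first lemma is a quantitative form of the rounding theorem of \citet{kahn}. We include a proof because we need a rate. It uses a random greedy process in continuous time, as in \citet{spencer}, and discards units to equalize their removal rates, as in \citet{aks}.

\begin{lemma}\label{lem:round}
Let $\alpha\in(0,1]$, and let $y_S\ge0$ be weights on the $k$-subsets of $\{1,\dots,n\}$. Suppose $\sum_{S\ni i}y_S\le1$ for all $i$ and $\sum_{S\ni i,j}y_S\le\alpha$ for all $i\ne j$. Then there is a random family $\mathcal M$ of disjoint $k$-subsets, with law measurable in $(y_S)$, such that
\[
\sum_S|P\{S\in\mathcal M\}-y_S|\le Cn\alpha^{1/k}.
\]
\end{lemma}

\begin{proof}
Let $t_*=k^{-1}\log(1/\alpha)$ and $b(t)=\alpha e^{(k-1)t}$. For $0\le t\le t_*$,
\begin{equation}\label{eq:b}
b(t)\le\alpha^{1/k},\qquad e^{-t}\sqrt{b(t)}\le\alpha^{1/k}e^{-t/2}.
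\end{equation}
We define a Markov process $F_t$ of free units on $[0,t_*]$, starting with all units free. Put
\[
q_i(t)=e^{(k-1)t}\sum_{S\ni i}y_SI\{S\subseteq F_t\},\qquad
\pi_S(t)=\frac{e^{(k-1)t}y_SI\{S\subseteq F_t\}}{\max\{1,\max_{i\in S}q_i(t)\}}.
\]
At rate $\pi_S(t)$, the set $S$ is added to $\mathcal M$ and its units cease to be free. In addition, each free unit $i$ is discarded at rate $1-\sum_{S\ni i}\pi_S(t)\ge0$. Every free unit thus leaves at total rate one.

\emph{Survival probabilities.} A set $U\subseteq F_t$ loses a member at rate $|U|-\sum_S\pi_S(t)(|S\cap U|-1)_+$. The subtracted sum lies between zero and $\binom{|U|}2b(t)$. Let $p_U(t)=P\{U\subseteq F_t\}$. Integrating the resulting bounds on $p_U'/p_U$, and using $\int_0^tb\le b(t)\le1$, we obtain
\begin{equation}\label{eq:surv}
e^{-|U|t}\le p_U(t)\le e^{-|U|t}(1+Cb(t))\qquad\text{for }|U|\le2k .
\end{equation}
For a single unit, $p_{\{i\}}(t)=e^{-t}$.

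\emph{Concentration of $q_i(t)$.} Let $\xi_i(t)=q_i(t)-q_i(0)I\{i\in F_t\}$. Then
\[
E[\xi_i(t)^2]=e^{2(k-1)t}\sum_{S,S'\ni i}y_Sy_{S'}\,p_{S\cup S'}(t)-2q_i(0)e^{(k-1)t}\sum_{S\ni i}y_S\,p_S(t)+q_i(0)^2e^{-t}.
\]
By \eqref{eq:surv}, the pairs with $S\cap S'=\{i\}$ contribute at most $q_i(0)^2e^{-t}(1+Cb(t))$ to the first term. The other pairs have $\sum y_Sy_{S'}\le(k-1)\alpha$ and $p_{S\cup S'}(t)\le Ce^{-kt}$, so they contribute at most $Cb(t)e^{-t}$. The second term, with its sign, is at most $-2q_i(0)^2e^{-t}$. Hence $E[\xi_i(t)^2]\le Cb(t)e^{-t}$. Since $q_i(0)\le1$, and $\xi_i(t)=0$ unless $i\in F_t$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:excess}
E(q_i(t)-1)_+\le E|\xi_i(t)|\le Ce^{-t}\sqrt{b(t)}.
\end{equation}

\emph{Selection probabilities.} We have $P\{S\in\mathcal M\}=\int_0^{t_*}E[\pi_S(t)]dt$. This is at most $\bar y_S:=\int_0^{t_*}e^{(k-1)t}y_S\,p_S(t)dt$. Because $1-1/\max\{1,\max_{i\in S}q_i\}\le\sum_{i\in S}(1-1/\max\{1,q_i\})$, \eqref{eq:excess} and \eqref{eq:b} give
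\[
\sum_S(\bar y_S-P\{S\in\mathcal M\})\le\int_0^{t_*}\sum_iE(q_i(t)-1)_+\,dt\le Cn\alpha^{1/k}.
\]
Finally, \eqref{eq:surv}, \eqref{eq:b} and $e^{-t_*}=\alpha^{1/k}$ give $|\bar y_S-y_S|\le C\alpha^{1/k}y_S$, and $\sum_Sy_S\le n/k$.
\end{proof}

\begin{lemma}\label{lem:var}
Given $(W^{(n)},\Lambda)$, the vector $n^{-1/2}\sum_i(A_i-\eta)g(W_i)$ has mean zero and variance $\eta(1-\eta)\hat\Delta_n(g)$, with $\hat\Delta_n$ as in \eqref{eq:hat}. Moreover, \eqref{eq:var} holds.
\end{lemma}

\begin{proof}
Each $A_i$ has conditional variance $\eta(1-\eta)$. Two assignments have conditional covariance $-\eta(1-\eta)/(k-1)$ within a block and zero otherwise. This gives the first claim. Given $(X^{(n)},\Lambda)$, the residuals $g(W_i)-\Omega(X_i)$ are independent and centered, so $E[\hat\Delta_n(g)]=\Delta(\Gamma_\Lambda,\Omega)+E[\var[g\mid X]]$. Now use $m(X_i,A_i,R_i,\theta_0)=h(W_i)+(A_i-\eta)g(W_i)$ and the law of total variance.
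\end{proof}

\begin{lemma}\label{lem:cont}
Let $\Gamma,\tilde\Gamma\in\Pi(\mu)$, and let the scalar function $f$ have centered fourth moment at most $\kappa$.
\begin{enumerate}[\rm(a)]
\item $|\Delta(\Gamma,f)-\Delta(\tilde\Gamma,f)|\le C\,\TV(\Gamma,\tilde\Gamma)^{1/2}$.
\item Suppose $\tilde\Gamma$ is obtained by applying a $\mu$-preserving kernel $X\mapsto\tilde X$ independently to each component of $\Gamma$. Then $|\Delta(\Gamma,f)-\Delta(\tilde\Gamma,f)|\le C\,E[(f(X)-f(\tilde X))^2]^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the Cauchy--Schwarz inequality for the measure $|\Gamma-\tilde\Gamma|\le\Gamma+\tilde\Gamma$. Part (b) follows from the triangle inequality for $\Delta^{1/2}$, which is an $L^2$ norm, and the bound $\Delta\le2\sqrt\kappa$.
\end{proof}

\begin{lemma}\label{lem:tc}
Let $G\in\Pi(\nu)$, and let $I_j$ be the relative entropy of its $j$-variate marginal with respect to $\nu^j$. Then $I_j/(j-1)\le I_k/(k-1)$ for $2\le j\le k$.
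\end{lemma}

\begin{proof}
We may assume $I_k<\infty$. We have $I_1=0$, and $I_j-I_{j-1}$ is the mutual information between one component and $j-1$ others. By exchangeability, these increments are nondecreasing in $j$.
\end{proof}

\begin{lemma}\label{lem:quant}
For every $G\in\Pi(\nu)$ and integer $N\ge1$, there is $\tilde G\in\Pi(\nu)$ with $\tilde G\le N^k\nu^k$, $\KL(\tilde G\|\nu^k)\le\KL(G\|\nu^k)$ and $\Delta(\tilde G)\le\Delta(G)+CN^{-1/4}$.
\end{lemma}

\begin{proof}
Divide $(0,1)$ into $N$ equal intervals. Let $U$ be uniform on $(0,1)$, and let $\tilde U$ be uniform on the interval containing $U$. Let $X$ and $\tilde X$ be their images under the quantile function of $\nu$. The kernel $X\mapsto\tilde X$ preserves $\nu$ and is bounded by $N\nu$.

Clipping the quantile function at $\pm B$ changes it by at most $\kappa/B^2$ in mean square. The clipped function is monotone, so its squared oscillations on the $N$ intervals sum to at most $4B^2$. Taking $B=N^{1/4}$ gives $E[(X-\tilde X)^2]\le CN^{-1/2}$. Apply the kernel independently to each component of $G$. The conclusions follow from the data processing inequality and Lemma~\ref{lem:cont}(b).
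\end{proof}

\begin{lemma}\label{lem:one}
\begin{enumerate}[\rm(a)]
\item The minimum in \eqref{eq:D} is attained. The function $D_\nu$ is convex and nonincreasing, and $\limsup D_\nu(r_n)\le D_\nu(r)$ whenever $r_n\to r\in[0,\infty]$. We have $D_\nu(r)=0$ if and only if $r\ge H(\nu)$. In that case the only minimizer is the law of $k$ identical draws from $\nu$.
\item If $r<H(\nu)$, the minimizer $G_r$ is unique, $\KL(G_r\|\nu^k)=(k-1)r$, and $G_r$ has a positive density with respect to $\nu^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $\Pi(\nu)$ is weakly compact, and $\Delta$ and $\KL(\cdot\|\nu^k)$ are lower semicontinuous, so the minimum is attained. Convexity follows from the linearity of $\Delta$ and the convexity of relative entropy. It gives continuity on $(0,\infty)$. At $r=0$ the limit statement follows from monotonicity. At $r=\infty$ it follows by applying Lemma~\ref{lem:quant} to the law of identical draws. That law is the only member of $\Pi(\nu)$ with $\Delta=0$, and its relative entropy is $(k-1)H(\nu)$.

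(b) Since $D_\nu(r)>0$, part (a) supplies $\tilde G\in\Pi(\nu)$ with finite relative entropy and $\Delta(\tilde G)<D_\nu(r)$. If a minimizer left the constraint slack, mixing it with a little of $\tilde G$ would lower the objective. So the constraint binds at every minimizer, and strict convexity of relative entropy gives uniqueness.

Let $\gamma$ and $\tilde\gamma$ be the densities of $G_r$ and $\tilde G$, and suppose $a=\nu^k\{\gamma=0\}>0$. Consider $G^t=(1-t-bt)G_r+t\nu^k+bt\tilde G$. For a large fixed $b$, we have $\Delta(G^t)<D_\nu(r)$ for all small $t>0$. On $\{\gamma=0\}$ the density of $G^t$ is $t(1+b\tilde\gamma)$, which contributes at most $at\log t+O(t)$ to its relative entropy. By convexity of $u\log u$, the complement contributes at most $\KL(G_r\|\nu^k)+O(t)$. Thus $G^t$ is feasible for small $t$, a contradiction.
\end{proof}

The last lemma is the linearization step of \citet{blst}. We give a direct argument to make clear that it requires no condition on the blocks.

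\begin{lemma}\label{lem:lin}
Under Assumptions~\ref{ass:assign} and~\ref{ass:moment}, for any sequence of blocking rules,
\[
\sqrt n(\hat\theta_n-\theta_0)=-M^{-1}\frac1{\sqrt n}\sum_{i=1}^nm(X_i,A_i,R_i,\theta_0)+o_P(1).
\]
\end{lemma}

\begin{proof}
For any countable class $\mathcal U$ of mean-zero functions, we claim that
\begin{equation}\label{eq:max}
E\sup_{u\in\mathcal U}\Big|\sum_iA_iu(W_i)\Big|\le(4k+1)\,E\sup_{u\in\mathcal U}\Big|\sum_iu(W_i)\Big|,
\end{equation}
and likewise with $1-A_i$ in place of $A_i$. Write $A_i=\eta+(A_i-\eta)$, and split the units into $k$ groups according to their rank within their block. Given $(W^{(n)},\Lambda)$, the variables $A_i-\eta$ in one group are independent, centered and bounded by one. By symmetrization and the contraction principle, each group contributes at most $2E\sup_u|\sum_{i\le n}\sigma_iu(W_i)|$, where the $\sigma_i$ are independent random signs. By desymmetrization this is at most $4E\sup_u|\sum_iu(W_i)|$, which proves \eqref{eq:max}.

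Let $\mathbb G_n(\theta)=n^{-1/2}\sum_i(m(X_i,A_i,R_i,\theta)-\Psi(\theta))$. Exactly $\eta n$ units are treated, so
\[
\mathbb G_n(\theta)=\frac1{\sqrt n}\sum_{a\in\{0,1\}}\sum_iI\{A_i=a\}\big(m_a(W_i,\theta)-E[m_a(W_i,\theta)]\big).
\]
The i.i.d.\ empirical process of a Donsker class has bounded expected supremum and is asymptotically equicontinuous in mean \citep[Lemma~2.3.11 and Corollary~2.3.12]{vw}. By \eqref{eq:max} and pointwise measurability, both properties pass to $\mathbb G_n$. The first, with Assumption~\ref{ass:moment}(a), gives $\hat\theta_n\xrightarrow{P}\theta_0$. The second, with Assumption~\ref{ass:moment}(b), gives $\mathbb G_n(\hat\theta_n)=\mathbb G_n(\theta_0)+o_P(1)$. Therefore $\sqrt n\,\Psi(\hat\theta_n)=-\mathbb G_n(\theta_0)+o_P(1)=O_P(1)$. The conclusion follows because $\Psi$ has the nonsingular derivative $M$ at $\theta_0$.
\end{proof}

\end{document}
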